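\documentclass[aps,pra,12pt]{revtex4}
\usepackage{amsmath,amsfonts}
\newcommand\beq{\begin{equation}}
\newcommand\eeq{\end{equation}}
\newcommand\tr{\operatorname{tr}}

\begin{document}

\title{$(3+1)$ Massive Dirac Fermions in a Static Optical Lattice \\ without Gauge Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We show that polarized ultracold fermions in a static, scalar optical lattice can behave as $(3+1)$ Dirac fermions, with no rotation, synthetic gauge field, spin-orbit coupling or periodic driving. The lattice is made of standing waves along the six face diagonals of a cube. We find the determinant of its tight-binding Hamiltonian in closed form. We then prove, for the continuum Schr\"odinger operator at large depth, that the Fermi surface at half filling consists of two fourfold Dirac points and nothing else. The two cones are exactly isotropic, and static Bragg gratings give both of them the same tunable mass.
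\end{abstract}
\maketitle

Ultracold atoms in optical lattices allow one to build a Hamiltonian almost term by term \cite{bloch}, and relativistic Hamiltonians are among the most attractive targets. In two space dimensions a static light shift is enough. A honeycomb potential turns half-filled fermions into $(2+1)$ Dirac particles, and an offset between its sublattices makes them massive \cite{zhu,tarruell}. For the honeycomb Schr\"odinger operator, both the existence of the cones and, at strong binding, the absence of other states at their energy have been proved \cite{fw}.

Three dimensions have so far demanded more. Lepori, Mussardo and Trombettoni \cite{lmt} obtained $(3+1)$ Dirac fermions from a cubic lattice with flux $\pi$ per plaquette, and generated the mass with a Bragg pulse. They asked whether the magnetic field could be avoided, and found no example among the nearest-neighbour Bravais lattices. Later schemes for Dirac or Weyl fermions use laser-assisted tunneling \cite{bermudez,dubcek}, periodic driving \cite{lang,lin} or Raman spin-orbit coupling, by which an ideal Weyl band has been realized \cite{wang}. The rigorous results on three-dimensional Schr\"odinger operators concern the neighbourhood of a band touching. They give threefold points for scalar potentials \cite{guo,dl} and, very recently, twofold Weyl points in the presence of a magnetic potential \cite{lw}.

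It is known, on the other hand, that a space group can enforce conical points for spinless waves. Ma\~nes classified the Weyl points arising in this way and suggested looking for them in optical lattices \cite{manes}. The works closest to ours are in acoustics. Cai {\em et al.} found isotropic fourfold Dirac points in a crystal with space group $Ia\bar3d$ \cite{cai}, and Cheng {\em et al.} designed a crystal with this group in which such points are isolated in frequency and acquire masses when the symmetry is lowered \cite{cheng}. We use the same symmetry mechanism. Symmetry does not tell, however, whether other bands cross the energy of the cones, nor whether a potential free of such bands can be made with light.

Here we settle both points for an explicit laser configuration. To our knowledge this is the first static scalar optical lattice shown to simulate $(3+1)$ massive Dirac fermions, and the first proof that a three-dimensional continuum Schr\"odinger operator is a Dirac semimetal with no other Fermi surface.

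Take blue-detuned light of wavelength $\lambda$ and measure lengths in units in which its wave number is $\sqrt2$. Six linearly polarized standing waves, oscillating in phase, produce the field
\beq
\vec{\cal E}=\frac12\sum_{\rm cyc}\left[(\hat x-\hat y)\cos(x+y)+(\hat x+\hat y)\cos(x-y)\right],
\eeq
where the sum is over cyclic permutations of $x,y,z$. Since ${\cal E}_x=\cos x\cos y+\sin z\sin x$, the intensity is
\beq
|\vec{\cal E}|^2=1+\frac N2+\sum_{\rm cyc}\sin2x\cos y\sin z\,,
\eeq
with
\beq
N=1+\sum_{\rm cyc}\cos2x\cos2y=4\left(\cos^2x\cos^2y\cos^2z+\sin^2x\sin^2y\sin^2z\right).
\eeq
Six more standing waves along the same axes, made incoherent by small frequency offsets, add an intensity proportional to $\sum_{\rm cyc}[\cos^2(x+y)+\cos^2(x-y)]=N+2$. In units of the lattice depth $V_0$, and up to a constant, one atom then has the Hamiltonian
\beq
H=-h^2\nabla^2+V+\mu W\,,\qquad V=|\vec{\cal E}|^2+\kappa N\,.
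\label{ham}
\eeq
Here $h^2=E_R/2V_0$, $E_R$ is the recoil energy and $\kappa>0$ is the relative strength of the second set of beams. The last term,
\beq
W=\sin3x\cos y+\sin x\cos3y\,,
\label{bragg}
\eeq
will generate the mass. It consists of four static Bragg gratings with wave vectors $(3,\pm1,0)$ and $(1,\pm3,0)$, which can be written with light of wavelength below $2\lambda/\sqrt5$.

Let $E_1(\vec k)\le E_2(\vec k)\le\dots$ be the bands of (\ref{ham}) and let $\vec P=\frac12(1,1,1)$. Our result is that there is a $\kappa_0$ such that, for every $\kappa\ge\kappa_0$ and every $h$ below some $h_0(\kappa)>0$, the following three statements hold. In them $t>t'>0$ are two tunneling amplitudes defined below. Throughout, $c$ denotes positive constants independent of $h$.

(a) For $\mu=0$ the bands $5,\dots,8$ meet at $\pm\vec P$ at an energy $E_D$, and for {\em all} $\vec k$
\beq
\min\{E_D-E_6(\vec k),\,E_7(\vec k)-E_D\}\ \ge\ c\,\min\{t',\,t\,{\rm dist}(\vec k,\pm\vec P)\}\,,
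\label{nofold}
\eeq
the distance being taken modulo the reciprocal lattice. With six atoms per primitive cell, i.e. one for every two wells, the Fermi surface is therefore the pair of points $\pm\vec P$.

(b) At quasimomentum $\pm\vec P+\vec q$, to first order in $\vec q$ and $\mu$, these four bands are governed by
\beq
H_D=E_D+v\,\vec\alpha\cdot\vec q+m\beta\,,\qquad m=w\mu\,,
\label{dirac}
\eeq
where $\alpha_x,\alpha_y,\alpha_z,\beta$ are anticommuting Hermitian $4\times4$ matrices of unit square. Their energies are $E_D\pm\sqrt{v^2q^2+m^2}+O(q^2+\mu^2)$. The form (\ref{dirac}) is exact at finite $h$, and $v/t\to2\pi/3$, $w\to2\sqrt2/3$ as $h\to0$.

(c) For small $\mu\ne0$ the spectrum of $H$ has a gap around $E_D$, of width $2|m|+O(\mu^2)$.

In (b) and (c) the remainders are understood at fixed $h$. We first locate the wells and solve the tight-binding model on them. We then work out what symmetry imposes at $\vec P$, and finally bound the difference between the model and (\ref{ham}). Until the mass is discussed we set $\mu=0$.

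The translations leaving $V$ invariant form the body-centered cubic lattice $\Lambda$ generated by $2\pi\hat x$, $2\pi\hat y$ and $\pi(1,1,1)$. Substitution shows that $V$ is also invariant under the inversion $\vec r\to-\vec r$ and under
\beq
g_3(x,y,z)=(z,x,y)\,,\qquad g_4(x,y,z)=\left(\tfrac{3\pi}2-x,\ z-\tfrac\pi2,\ \tfrac\pi2-y\right).
\eeq
Together these operations generate $Ia\bar3d$.

The zeros of $N$ form a network ${\cal L}$ of straight lines, on which one coordinate is a multiple of $\pi$ and another is an odd multiple of $\pi/2$. A line along $x$ is of one of two kinds. If $y\in\pi\mathbb Z$, then $V=1\pm\sin2x$ on it and we call it {\em modulated}. If $z\in\pi\mathbb Z$, then $V=1$ and we call it {\em flat}. The other directions follow by applying $g_3$. Each line is cut into segments of length $\pi/2$ by crossings, and at each crossing one modulated line meets one flat line.

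The wells, i.e. the zeros of $V\ge0$, thus lie at the midpoint of every second segment of the modulated lines. They are non-degenerate, because the Hessian of $N$ is positive across the line and that of $|\vec{\cal E}|^2$ is positive along it. There are twelve per primitive cell. In units of $\pi/4$ they are
\beq
A_{x1}=(3,0,2),\quad A_{x2}=(1,0,6),\quad B_{x1}=(7,0,2),\quad B_{x2}=(5,0,6),
\eeq
together with their images under $g_3$ and $g_3^2$, labelled by $y$ and $z$. The maps $g_3$ and $g_4$ preserve the sublattices $A$ and $B$, while the inversion exchanges them.

Each well is joined through one flat segment to four wells of the other sublattice, at distance $\sqrt3\lambda/4$. The vectors leading to $B_{y1},B_{y2},B_{z1},B_{z2}$ are, in this order,
\beq
\begin{array}{lllll}
\text{from }A_{x1}:\ &(-1,-1,-2),\ &(-1,1,2),\ &(1,-2,1),\ &(1,2,-1),\\
\text{from }A_{x2}:\ &(1,-1,2),&(1,1,-2),&(-1,2,1),&(-1,-2,-1).
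\end{array}
\label{bonds}
\eeq
We call these the {\em short} bonds. The {\em long} bonds join a well to its two neighbours on the same modulated line, e.g. $A_{xi}$ to $B_{xi}$ by $(\pm4,0,0)$. The group is transitive on the wells, and $g_4$ fixes $A_{x1}$ and permutes transitively its bonds of each kind. All bonds of one kind are therefore equivalent.

With hopping $t$ on the short bonds and $t'$ on the long ones, the tight-binding Hamiltonian is
\beq
H_{tb}(\vec k)=-t\begin{pmatrix}0&Q\\Q^\dag&0\end{pmatrix},
\eeq
where a bond vector $\vec b$ carries the phase $e^{i\vec k\cdot\vec b}$. Put $\tau=2t'/t$, $\phi_j=\pi k_j/2$, $c_j=\cos\pi k_j$ and $s_j=\sin\pi k_j$. Let $M_j=M(\phi_j)$ and $D_j=D(\phi_j)$, where $M(\phi)=e^{-i\phi}+e^{i\phi}\sigma_x$, $D(\phi)=e^{i\phi\sigma_z}$ and the Pauli matrices act on the label $1,2$. By (\ref{bonds}), the $2\times2$ blocks of $Q$ are
\beq
Q_{xx}=\tau c_x\,,\qquad Q_{xy}=D_x^{-1/2}M_zD_y^{-1/2}\,,\qquad Q_{yx}=D_y^{1/2}M_zD_x^{1/2}
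\eeq
and their cyclic permutations. In terms of $C=c_xc_yc_z$, $S=s_xs_ys_z$ and $U=c_x^2+c_y^2+c_z^2$, we claim that
\beq
\begin{gathered}
\det Q=(Y-4iS)^2+Z\,,\\
Y=2\tau U-(4+\tau^3)C\,,\qquad Z=16-4\tau^2U-8C(4-6\tau+3\tau^2-\tau^3)\,.
\end{gathered}
\label{det}
\eeq

To derive this, note that $\det M_j=-2is_j$ and $M_j^2=2(c_j+\sigma_x)$, and that the adjugate of $M_j$ is $\sigma_zM_j\sigma_z=iM(\phi_j+\pi/2)$. The entries of $M(\phi)$ are $e^{-i\nu\nu'\phi}$ with $\nu,\nu'=\pm1$. Adding the eight terms of the trace gives, for arbitrary angles,
\beq
\tr\left[M(\phi_z)D(\psi_y)M(\phi_x)D(\psi_z)M(\phi_y)D(\psi_x)\right]=4f(\vec\phi-\vec\psi)+4f(\vec\phi+\vec\psi)\,,
\label{trace}
\eeq
where $f(\vec u)=\prod_j\cos u_j+i\prod_j\sin u_j$. The reversed product has the same trace, all factors being symmetric. Now write $\det Q=\sum_la_l\tau^l$. The coefficient $a_l$ is the sum of the principal minors of order $6-l$ of $Q|_{\tau=0}$, each multiplied by the $c_j$ of the omitted rows. Hence $a_6=C^2$, $a_5=0$ and
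\begin{align*}
a_4&=-C\sum_{\rm cyc}c_z\tr(Q_{xy}Q_{yx})=-4CU\,,\\
a_3&=C\tr(Q_{xy}Q_{yz}Q_{zx}+Q_{xz}Q_{zy}Q_{yx})=8C(1+C+iS)\,,\\
a_2&=\sum_{\rm cyc}\left\{c_z^2(\det M_z)^2+c_xc_y\left[\tr M_x^2\,\tr M_y^2-\tr(M_y^2D_zM_x^2D_z^{-1})\right]\right\}\\
&=\sum_{\rm cyc}\left\{-4c_z^2s_z^2+8c_xc_y(c_xc_y-c_z)\right\}=4U^2-4U-24C\,,\\
a_1&=-\sum_{\rm cyc}c_x\det M_x\,\tr(Q_{xy}Q_{zy}^{\rm adj}Q_{zx}+Q_{xz}Q_{yz}^{\rm adj}Q_{yx})=16\left[C(3-U)-iSU\right].
\end{align*}
In the last line each of the two traces equals $-4is_xc_yc_z-4c_xs_ys_z$, by (\ref{trace}).

For $a_0$ assume $S\ne0$; the general case follows by continuity. The part of $Q$ formed by the blocks $xy$, $yz$, $zx$ has determinant $8iS$. Factoring it out gives $a_0=8iS\det(1+T)$, where $T=Q_{zx}^{-1}Q_{zy}Q_{xy}^{-1}Q_{xz}Q_{yz}^{-1}Q_{yx}$ has unit determinant. Inserting the adjugates shows that $T$ is conjugate to $R^2/(8iS)$, with $R=M_y\sigma_zD_zM_x\sigma_zD_yM_z\sigma_zD_x$. We have $\det R=-8iS$, and (\ref{trace}) with $\psi_j=\phi_j+\pi/2$ gives $\tr R=4(1-C-iS)$. Therefore
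\[
a_0=16iS+\tr R^2=32iS+16(1-C-iS)^2 ,
\]
and the seven coefficients add up to (\ref{det}).

We next show that, {\em for all $0<t'<t$, the zero modes of $H_{tb}$ occur only at $\pm\vec P$}. These are the points with $U=0$, where (\ref{det}) does vanish. The inequality of arithmetic and geometric means gives
\beq
|C|^{2/3}\le U/3\,,\qquad |S|^{2/3}\le1-U/3\,.
\label{amgm}
\eeq
Since ${\rm Im}\det Q=-8SY$, a zero requires $Y=0$ or $S=0$.

Suppose first that $Y=0$ and $U>0$. Then $C\le U/3$ implies $6\tau\le4+\tau^3$, which for $0<\tau<2$ forces $\tau\le\sqrt3-1$. Eliminating $C$ from $Z$ and using $S^2\le1-U/3$, we get
\beq
\det Q=Z-16S^2\ge\frac{4U}{3(4+\tau^3)}\left[16(1-\tau)^3+\tau^2(12-16\tau+12\tau^2-3\tau^3)\right]>0\,,
\eeq
because for $\tau<1$ the last parenthesis exceeds $12-16\tau+9\tau^2>0$.

For the other case set $\xi=1-C\ge0$, $\eta=U-1-2C$ and $n=4-4\tau+\tau^3>0$. Then $Y=2\tau-n+n\xi+2\tau\eta$ and, identically,
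\beq
\begin{split}
Y^2+Z={}&\tau^3(\tau+4)(2-\tau)^2+2\tau(2-\tau)\left[2(1+\tau)(2-\tau)^2+\tau^4\right]\xi\\
&+\left[n^2\xi^2+4\tau(\tau-n)\eta\right]+4\tau n\xi\eta+4\tau^2\eta^2 .
\end{split}
\label{positive}
\eeq
If $S=0$, say $s_z=0$, then $\eta=(c_x-c_yc_z)^2$ and $\xi^2-\eta=s_x^2s_y^2$, so that $0\le\eta\le\xi^2$. The bracket in the second line of (\ref{positive}) is linear in $\eta$, and at the two ends of this range it equals $n^2\xi^2$ and $(n-2\tau)^2\xi^2$. Every term is thus non-negative and the first is positive, so $\det Q>0$ again.

At $t'=0$ one has ${\rm Re}\det Q=16[(1-C)^2-S^2]$, which by (\ref{amgm}) vanishes only at $\pm\vec P$ and at $\vec k=0$. Equal nearest-neighbour hoppings on this lattice thus give the isolated band touchings sought in \cite{lmt}, and the long bonds remove the unwanted one at $\vec k=0$.

We shall need the size of the gap so opened when $\tau$ is small. Near $\vec k=0$ we have $\xi=\pi^2k^2/2+O(k^4)$, $\eta=O(k^4)$ and $S=O(k^3)$, so (\ref{positive}) gives ${\rm Re}\det Q=Y^2+Z-16S^2\ge c\tau(\tau^2+k^2)$. At $\tau=0$, $\vec k=0$ the matrix $Q$ has rank three, hence its fourth and fifth singular values are $O(\tau+k)$. The sixth is then at least $c\tau$. Away from $0$ and $\pm\vec P$, the matrix $Q$ is invertible already at $\tau=0$. By compactness, outside any fixed neighbourhood of $\pm\vec P$ and for small $\tau$,
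\beq
H_{tb}(\vec k)\ \text{has six eigenvalues}\ \le-ct'\ \text{and six eigenvalues}\ \ge ct'.
\label{tbgap}
\eeq

Consider now the point $\vec P$, and let $\hat g$ be the unitary operator by which a symmetry $g$ acts on Bloch waves of this quasimomentum. Here $Q$ is block circulant, and on the three eigenspaces of $\hat g_3$ it reduces to
\beq
e^{i\vartheta}Q_{xy}+e^{-i\vartheta}Q_{yx}=e^{-i\pi/4}\left(\sqrt2\cos\vartheta+\sqrt2\sin\vartheta\,\sigma_z+2i\cos\vartheta\,\sigma_x\right).
\eeq
The singular values are $\sqrt6,\sqrt6$ for $\vartheta=0$ and $\sqrt6,0$ for $\vartheta=\pm2\pi/3$. The kernel of $H_{tb}(\vec P)$ is therefore a four-dimensional space ${\cal D}={\cal D}_A\oplus{\cal D}_B$, with one doublet on each sublattice. On each doublet $\hat g_3$ has eigenvalues $e^{\pm2\pi i/3}$. We define $\beta=+1$ on ${\cal D}_A$ and $\beta=-1$ on ${\cal D}_B$.

The spin of the Dirac particle comes from the twofold rotations
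\[
g_x=g_4^2:\ (x,-y,\pi-z),\qquad g_y:\ (\pi-x,y,-z),\qquad g_z:\ (-x,\pi-y,z),
\]
which are permuted by conjugation with $g_3$. The product $g_xg_y$ is $g_z$ followed by the translation $\pi(1,-1,1)$, which acts at $\vec P$ as $-i$. The operators $\Sigma_j=-\hat g_j$ hence obey the Pauli algebra, and the space of each sublattice factorizes as $\mathbb C^2\otimes\mathbb C^3$, with $\Sigma_j$ acting on the first factor. Since $\hat g_3$ permutes the $\Sigma_j$, it equals $u\otimes\Omega$, where $u\in SU(2)$ has eigenvalues $e^{\pm2\pi i/3}$ and $\Omega^3=1$. It is traceless on each sublattice, as it permutes the labels $x,y,z$. So on each sublattice $\Omega$ has every cube root of unity once as an eigenvalue. Comparing with the eigenvalues of $\hat g_3$ on the doublets, we see that ${\cal D}$ is precisely the subspace $\Omega=1$. In particular, every operator commuting with $\hat g_3$ and $\hat g_4$ leaves ${\cal D}$ invariant.

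Write ${\cal D}=\mathbb C^2\otimes\mathbb C^2$, the second factor labelling the sublattice. Because $\hat g_4$ normalizes the Pauli algebra, commutes with $\Sigma_x$ and preserves the sublattices, it acts on ${\cal D}$ as $u'\otimes\Omega'$, with $[u',\Sigma_x]=0$ and $\Omega'$ diagonal. Take any Hermitian operator $\vec{\cal V}$ transforming as a vector, and project it on ${\cal D}$. The twofold rotations force ${\cal V}_j=\Sigma_j\otimes X_j$, and $g_3$ makes the three $X_j$ equal to one matrix $X$. As $g_4$ reverses the $x$ axis, $\Omega'X\Omega'^{-1}=-X$, so $X$ is off-diagonal. Thus
\beq
\vec{\cal V}\big|_{\cal D}=v\,\vec\alpha\,,\qquad \{\alpha_i,\alpha_j\}=2\delta_{ij}\,,\qquad\{\alpha_j,\beta\}=0\,,
\label{vector}
\eeq
for some $v\ge0$.

For $\vec{\cal V}=\nabla_kH_{tb}$, this says that the two small singular values of $Q(\vec P+\vec q)$ are $vq/t+O(q^2)$. The other four tend to $\sqrt6$, while (\ref{det}) gives $\det Q=4\pi^2(2-i\tau)^2q^2+O(q^3)$. The tight-binding velocity is therefore
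\beq
v_{tb}=\frac{2\pi}3\sqrt{t^2+t'^2}\,.
\label{vtb}
\eeq
Since it is not zero, $\Omega'$ anticommutes with a non-zero off-diagonal matrix and is proportional to $\beta$. Any Hermitian operator ${\cal O}$ commuting with $\hat g_3$ and $\hat g_4$ then satisfies
\beq
{\cal O}\big|_{\cal D}=o_1+o_2\,\beta
\label{scalar}
\eeq
with real $o_1,o_2$. Inversion combined with complex conjugation preserves $\vec P$ and exchanges ${\cal D}_A$ and ${\cal D}_B$. Hence $o_2=0$ if ${\cal O}$ is even under this operation, and $o_1=0$ if it is odd.

We now return to the continuum. By (\ref{tbgap}), it is not enough to know that the short bonds dominate: the long bonds must have the right sign and must exceed every other correction. This is the purpose of the second set of beams. Tunneling is controlled by the Agmon distance $d(\vec r,\vec r\,')=\inf\int\sqrt V\,dl$, the infimum being over paths joining the two points. Inside ${\cal L}$ lengths do not depend on $\kappa$. A well is at distance $\int_0^{\pi/4}\sqrt2\sin s\,ds=\sqrt2-1$ from the two adjacent crossings, a flat segment has length $\pi/2$, and a modulated segment without a well has length $2$. Each crossing is adjacent to exactly one well. Within ${\cal L}$, the distance between two distinct wells is therefore $2(\sqrt2-1)+\pi/2=2.399\ldots$ for a short bond, $2\sqrt2=2.828\ldots$ for a long bond, and at least $2(\sqrt2-1)+\pi=3.970\ldots$ otherwise.

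The true distances increase with $\kappa$ and are bounded by the distances within ${\cal L}$. They also converge to them as $\kappa\to\infty$. To see this, take shortest paths between two wells along a sequence $\kappa\to\infty$. Their lengths in the metric with $\kappa=1$ are bounded, so, once they are parametrized by this length, a subsequence converges uniformly. By lower semicontinuity of length, the limiting path has length at most $\lim d$ in the metric of every fixed $\kappa$. Since $V\ge\kappa N$, it must lie in ${\cal L}$, which proves the convergence. For $\kappa\ge1$ the distance grows at least linearly with the Euclidean one, so only finitely many inequivalent pairs of wells matter. We can thus fix $\kappa_0\ge1$ such that, for $\kappa\ge\kappa_0$,
\beq
2.3<d<2.4\ \ \text{(short)},\qquad 2.8<d<2.83\ \ \text{(long)},\qquad d>3.9\ \ \text{(all other pairs)}.
\label{agmon}
\eeq

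To pass from distances to hoppings we follow the method of Helffer and Sj\"ostrand \cite{hs,periodic}. Around each well $a$ place the same smooth radial bump $\chi_a\ge0$, positive at $a$, with small height and radius $\delta$. The operator $H_a=H+\sum_{b\ne a}\chi_b$ has a single non-degenerate well. Let $\varphi_a>0$ be its normalized ground state, $e_0$ the corresponding energy, and $d_a(\vec r)\ge d(a,\vec r)$ the Agmon distance from $a$ in its potential. We use two standard facts about the limit $h\to0$ \cite{simon,hs,periodic}. The first is the harmonic approximation: uniformly in $\vec k$, exactly twelve bands of $H$ lie at $e_0+o(h)$ and all others lie above $e_0+ch$. The second is the decay of a one-well ground state: for every $\varepsilon>0$,
\beq
\big\|e^{(1-\varepsilon)d_a/h}\varphi_a\big\|=O(e^{\varepsilon/h})\,,\qquad h\ln\varphi_a\to-d_a\ \ \text{uniformly on compact sets}.
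\label{decay}
\eeq

By construction $(H-e_0)\varphi_b=-\rho_b$, with $\rho_b=\sum_{a\ne b}\chi_a\varphi_b\ge0$. The amplitudes $t_{ab}=\langle\varphi_a,\rho_b\rangle$ are therefore symmetric and positive. We define $t$ and $t'$ as their values on the short and long bonds. For $a\ne b$, the first part of (\ref{decay}) and the triangle inequality bound both $t_{ab}$ and $\langle\varphi_a,\varphi_b\rangle$ by $O(e^{-[(1-\varepsilon)d(a,b)-2\varepsilon]/h})$. The second part gives $t_{ab}\ge\int\chi_a\varphi_a\varphi_b\ge e^{-[d_b(a)+o(1)]/h}$, where $d_b(a)\to d(a,b)$ as $\delta\to0$. Fixing $\delta$ and $\varepsilon$ small, we obtain from (\ref{agmon}), for small $h$,
\beq
t\ge e^{-2.5/h}\,,\qquad e^{-2.9/h}\le t'\le e^{-2.7/h}\,.
\label{hop}
\eeq
In the same way $\sum_{b\ne a}\|\chi_b\varphi_a\|$ and $\sum_{b\ne a}\langle\varphi_a,\varphi_b\rangle$ are $O(e^{-2.2/h})$, and the sum over $b$ of the remaining $t_{ab}$, including $t_{aa}$, is $O(e^{-3.8/h})$. Because $d$ grows linearly, these bounds survive the insertion of a factor $|\vec r-a|$ or $|a-b|$. They consequently hold for Bloch sums and for their first $\vec k$-derivatives.

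Let $\Phi(\vec k)$ be the operator whose twelve columns are the periodic functions $\sum_ae^{i\vec k\cdot(a-\vec r)}\varphi_a(\vec r)$, one for each class of wells modulo $\Lambda$. Build $\rho(\vec k)$ from the $\rho_a$ in the same way. On periodic functions $H$ acts as $H(\vec k)=h^2(-i\nabla+\vec k)^2+V$. Let $\Pi$ be the projector on its lowest twelve levels, and let $G$ be the inverse of $H(\vec k)-e_0$ on the remaining levels, extended by zero. Then $(1-\Pi)\Phi=-G\rho$, so that, exactly,
\beq
J\equiv\Phi^\dag\Pi\Phi=\Phi^\dag\Phi-\rho^\dag G^2\rho\,,\qquad
\Phi^\dag\Pi\,[H(\vec k)-e_0]\,\Phi=-\Phi^\dag\rho-\rho^\dag G\rho\,.
\eeq
Up to a constant factor, $G$ is the integral of $[H(\vec k)-E]^{-1}/(E-e_0)$ over a circle of radius of order $h$ around $e_0$. Hence $G$ and $\nabla_kG$ are bounded by powers of $1/h$. Moreover $\rho$, $\Phi^\dag\rho$ and $J-1$ are $O(e^{-2.2/h})$, together with their first derivatives. In the orthonormal basis $\Pi\Phi J^{-1/2}$, the lowest twelve bands are thus the eigenvalues of
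\beq
H_{\rm eff}(\vec k)=e_0+H_{tb}(\vec k)+{\cal R}(\vec k)\,,\qquad \|{\cal R}\|+\|\nabla_k{\cal R}\|=O(e^{-3.8/h})\,,
\label{eff}
\eeq
uniformly on bounded sets of $\vec k$. This basis transforms under the space group and under complex conjugation exactly as the wells do. By (\ref{hop}), $\tau\to0$ and the error in (\ref{eff}) is $o(t')$.

Statement (a) now follows. By (\ref{scalar}), $H_{\rm eff}(\vec P)$ acts on ${\cal D}$ as a number $E_D$, and by (\ref{eff}) $E_D=e_0+o(t')$. Its other eigenvalues are $E_D\pm\sqrt6\,t\,[1+o(1)]$, four on each side. At $\vec P+\vec q$, the shifts of the four middle levels are given, up to $O(tq^2)$, by the projection on ${\cal D}$ of $H_{\rm eff}(\vec P+\vec q)-H_{\rm eff}(\vec P)$. By (\ref{vtb}) and the derivative bound in (\ref{eff}), these levels are
\beq
E_D\pm\frac{2\pi}3\,tq\,[1+o(1)]+O(tq^2)\,,
\label{cone}
\eeq
two for each sign, with constants independent of $h$. This proves (\ref{nofold}) in a ball around $\vec P$ whose radius does not depend on $h$, and complex conjugation gives it around $-\vec P$. Outside the two balls it follows from (\ref{tbgap}) and (\ref{eff}).

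Let us finally switch on the Bragg gratings, keeping $h$ fixed. To first order, the quartet at $\vec P$ is perturbed by the projection of $\vec q\cdot(-2ih^2\nabla)+\mu W$. The velocity operator $-2ih^2\nabla$ is a vector, so by (\ref{vector}) the first term is $v\,\vec\alpha\cdot\vec q$, and (\ref{cone}) gives $v/t\to2\pi/3$. The potential (\ref{bragg}) is invariant under $\Lambda$ and under $g_x,g_y,g_z$. Its projection therefore acts only on the sublattice factor, and commutes with $\hat g_3=u\otimes1$. It consequently equals the projection of the average $\overline W$ of $W$ over cyclic permutations. Now $g_4$ permutes the six terms of $\overline W$, and $\overline W$ is odd under inversion. By (\ref{scalar}) its projection is $w\beta$, a pure Dirac mass. As $h\to0$ the orbitals concentrate at the wells, so $w\to\overline W(A_{x1})=2\sqrt2/3$. Degenerate perturbation theory now gives (b) at $\vec P$, and complex conjugation gives it at $-\vec P$ with the same $v$ and $m$.

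For (c), observe that in small enough balls around $\pm\vec P$ the increase of $\sqrt{v^2q^2+m^2}$ with $q$ dominates the term $O(q^2)$. The edges of the sixth and seventh bands there are thus $E_D\mp|m|+O(\mu^2)$. Outside the balls, (\ref{nofold}) keeps these bands at a finite distance from $E_D$, and the bounded term $\mu W$ moves them by at most $2|\mu|$. This completes the proof.

The local statement (b) is not confined to deep lattices. The operators $-\nabla^2+V/h^2$ at quasimomentum $\vec P$ form an analytic family in $1/h^2$. Each eigenvalue branch of such a family has constant multiplicity, with an analytic eigenprojector, outside a discrete set \cite{dl}. The quartet therefore continues to all depths, and by continuity it carries the same representation. The quantities $v^2$ and $w$ are analytic and not identically zero. Hence (\ref{dirac}) holds for this quartet, with $v,w\ne0$, at every depth outside a discrete set.

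The global statements (a) and (c), by contrast, are proved only for large $\kappa$ and small $h$. The thresholds $\kappa_0$ and $h_0$ come from limiting arguments, and we have no numerical values for them. In this regime the energy window containing only Dirac states is of order $t'\ll t$. The solution of $H_{tb}$ for all $0<t'<t$ suggests that shallower lattices offer a wider window, but only a band calculation can confirm this. No parameter has to be tuned to a special value, although the intensities and phases of the beams must be stabilized so as to keep the symmetry. As for the number of species, the points $\pm\vec P$ carry two Dirac flavours, as do the staggered fermions of the $\pi$-flux lattice \cite{susskind}. This amounts to four Weyl fermions, the minimum allowed by time reversal \cite{armitage}.

{\em Conclusions}: A magnetic field is not needed to simulate $(3+1)$ massive Dirac fermions with ultracold atoms. For large $\kappa$ and large depth, the static light shift (\ref{ham}) produces two isotropic Dirac cones with no other states at the Fermi energy, and the gratings (\ref{bragg}) give them a common mass proportional to the grating amplitude. These are properties of the Schr\"odinger operator itself, with all longer hoppings and higher bands included. Natural next steps are: (i) to determine numerically the smallest depth at which (a) holds; (ii) to let $\mu$ vary in space or time, so as to create domain walls and mass quenches; (iii) to find which interatomic potentials give Lorentz invariant interactions on this lattice, a question raised in \cite{lmt} for the $\pi$-flux lattice and not addressed here.

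\end{document}
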